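\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Fq{{\mathbf F}_q}
\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\CE{\mathcal E}
\newcommand\CH{\mathcal H}
\newcommand\CK{\mathcal K}
\newcommand\CN{\mathcal N}
\newcommand\CS{\mathcal S}
\newcommand\CT{\mathcal T}
\newcommand\CV{\mathcal V}
\newcommand\CW{\mathcal W}
\newcommand\vf{\varphi}
\newcommand\iv{^{-1}}
\newcommand\Hom{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[Generalized Green functions]{Generalized Green functions\\ and the unipotent class $E_7(a_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lusztig's algorithm gives the generalized Green functions of a finite
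reductive group up to certain scalars. Shoji found these scalars for $SL_n$,
and L\"ubeck and Shoji found them for all groups apart from one unipotent class
in type $E_7$. We settle the remaining case. On the class $E_7(a_4)$ the scalars
involve the sign $(-1)^{(q-1)/2}$. As a result, the conjecture of L\"ubeck
and Shoji on the existence of split elements is false for this class when
$q\equiv 3 \pmod 4$, and it is true in all other cases.
\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

Let $G$ be a connected reductive group over a finite field $\Fq$ of
characteristic $p$, with Frobenius map $F$. The values of the characteristic
functions of character sheaves on $G^F$ are governed by generalized Green
functions. Lusztig's algorithm [L2, \S24] writes the latter as linear combinations
of functions $Y_{\CE}$, one for each $F$-stable simple equivariant local system
$\CE$ on a unipotent class $C$. The function $Y_{\CE}$ is a scalar multiple of
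a character of the component group $A_G(u)$, $u\in C^F$, suitably extended.
The algorithm says nothing about this scalar $\gamma$, which has to be found by
other means.

For ordinary Green functions the scalars are known through the work of
Springer, Shoji and Beynon--Spaltenstein [BS], completed in bad characteristic
by Malle, Geck [G] and L\"ubeck [Lu]. For generalized Green functions the problem
was taken up by Shoji [S1], who solved it for $G=SL_n$. If $F$ is of split type,
he showed that $\gamma=1$ for $u$ in Jordan normal form. If $F$ is of
non-split type, he obtained a formula for large $p$. He treated the other
classical groups, and removed the restriction on $p$, in [S2], [S3].
L\"ubeck and Shoji [LS] then defined \emph{split elements} for every $G$.
Roughly, these are representatives $u$ for which all the scalars are 1, apart
from prescribed factors for twisted groups and for one class in $E_8$.
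They conjectured that every $F$-stable class contains a split element
([LS, Conjecture 1.10]). They proved this, and so determined the scalars, with the
exception of one class in type $E_7$, which they left undecided.

In the present paper we finish the determination of the scalars. Let $G$ be simply connected of type
$E_7$, with $p\ne2$. The class $E_7(a_4)$ carries three non-trivial simple local
systems. We compute their functions $Y_{12},Y_{13},Y_{23}$ in closed form
(Theorem 3.3), and find that
\[
Y_{12}\,Y_{13}\,Y_{23}=(-1)^{(q-1)/2}.
\]
Therefore this class has no split element if $q\equiv3\pmod 4$, however the
cuspidal data are normalized. This resembles the behaviour of the class
$D_8(a_3)$ of $E_8$ for $q\equiv 2\pmod 3$, discovered in [BS]. We show that there
is no other exception in type $E_7$. Together with [LS], this decides the
conjecture in all cases, and the scalars are known for every connected reductive
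group and every $q$ (Theorem 4.8). We also prove, for any $G$ of split type and
any $p$, that the functions $Y_{\CE}$ are compatible with restriction to Levi
subgroups (Theorem 2.4). This extends [S1, Theorem 3.4] from $SL_n$ to arbitrary
groups (Corollary 2.6).

The method is to compare $\CE$ with the cuspidal local system on a single
orbital variety, where any homomorphism between the two must respect the Frobenius
structures. This principle (Proposition 2.2) is a form of Lusztig's restriction
theorem [L1, 8.3] and of its Frobenius version due to Shoji [S2, 1.7].
For $E_7(a_4)$ we obtain orbital varieties from linear subspaces of a
prehomogeneous vector space, an idea of De Concini, Lusztig and Procesi [DLP].
The local systems are described by relative invariants, in the spirit of
Kawanaka [K]. The comparison then amounts to three polynomial identities.
No computer calculation is needed for this class.

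\section{Preliminaries}

\para{1.1.}
Until 4.7 we assume that $F$ is of split type. We fix a split maximal torus
$T$, a Borel subgroup $B=TU$, the simple roots $\alpha_i$ $(i\in I)$, and
parametrizations $x_i$ of their root subgroups over $\Fq$. For $J\subset I$,
let $P_J$ and $M_J$ be the standard parabolic subgroup and its standard Levi subgroup.
The unipotent radical of a parabolic subgroup $P$ is denoted by $U_P$.
A \emph{pair} $(C,\CE)$ consists of a unipotent class and a simple
$G$-equivariant $\Ql$-local system on it.

By [L1, 6.5], each pair belongs to exactly one \emph{series}. A series is given by a
triple $\eta=(L,C_0,\CE_0)$, where $L$ is a Levi subgroup and $(C_0,\CE_0)$ is
a cuspidal pair of $L$. The pairs in $\eta$ correspond bijectively to the
irreducible representations of $\CW=N_G(L)/L$, and we write $V_{\CE}$ for the
representation attached to $(C,\CE)$. The series with $L=T$ is called
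\emph{principal}. By [L1, 9.2], $N_G(L)$ preserves $(C_0,\CE_0)$ and permutes
transitively the parabolic subgroups with Levi subgroup $L$. Thus each series is
represented by a unique triple in which $L$ is standard. Since $F$ acts trivially on
$\CW$, a pair is $F$-stable if and only if this triple is.

\para{1.2.}
For each $F$-stable triple with $L$ standard, we fix an isomorphism
$\vf_0:F^*\CE_0\to\CE_0$ which has finite order on the stalks at the points of $C_0^F$.
For $L=T$ we take the canonical one. The same $\vf_0$ is used for $G$ and for
all $M_J\supset L$. We transport it to the $G^F$-conjugates of the triple when needed.

Let $K$ be the perverse sheaf on $G$ induced from $\eta$, and let $\vf:F^*K\to K$
be the isomorphism induced from $\vf_0$ ([S1, 1.2, 1.3]). For a unipotent class
$C$ put
\[
a_0=-\dim Z_L^0-\dim C,\qquad m=(\dim G-\dim C)-(\dim L-\dim C_0).
\]
Then
\begin{equation*}\tag{1.2.1}
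\CH^{a_0}(K)|_C\simeq\bigoplus_{(C,\CE)\in\eta}V_{\CE}\otimes\CE ,
\end{equation*}
and $\vf$ commutes with $\CW$. The isomorphisms $\psi_{\CE}:F^*\CE\to\CE$ are
defined by the condition that $\vf$ acts on (1.2.1) as
$\bigoplus 1\otimes q^{m/2}\psi_{\CE}$. We write $\psi_{\CE,u}$ for the map induced on the
stalk at $u\in C^F$, and $Y_{\CE}(u)$ for its trace. If $\vf_0$ is multiplied by
a scalar, then all the $\psi_{\CE}$ in $\eta$ are multiplied by that scalar.

\para{1.3.}
Let $u\in C^F$, let $\tau$ be the automorphism of $A_G(u)$ induced by $F$, and let
$\rho$ be the representation of $A_G(u)$ on $\CE_u$. For an extension
$\tilde\rho$ of $\rho$ to $A_G(u)\rtimes\langle\tau\rangle$ we have
$\psi_{\CE,u}=\gamma\,\tilde\rho(\tau)$ for some scalar $\gamma$. This is the
scalar to be determined. If $G$ is almost simple and simply connected, not of type $E_8$,
then $u$ is \emph{split} in the sense of [LS, 1.7] if for every $F$-stable
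$\CE$ some extension gives $\gamma=1$.

We call $u$ \emph{strictly split} if $\psi_{\CE,u}=1$ for every $F$-stable pair
$(C,\CE)$. Such an element is split, and the two notions agree when $\tau=1$.

\para{1.4.}
Let $P$ be any parabolic subgroup with Levi subgroup $L$, and let $C_1$ be a
unipotent class of $L$. By [L1, 1.2],
\begin{equation*}\tag{1.4.1}
\dim (C\cap vU_P)\le(\dim C-\dim C_1)/2\qquad (v\in C_1).
\end{equation*}
Now assume that $T\subset L$, so that $P$ is $F$-stable. Put
\[
Z=C\cap C_0U_P,\qquad \widetilde Z=\{(u,gP)\in C\times G/P\mid g\iv ug\in Z\}.
\]
Let $\pi:Z\to C_0$ and $\theta:\widetilde Z\to C$ be the projections.
The $P$-equivariant local system $\pi^*\CE_0$ defines a $G$-equivariant local system
$\dot\CE_0$ on $\widetilde Z$. The fibres of $\theta$ have dimension $\le m/2$ by
[L1, 1.2]. By [L2, (24.2.5)] (see also [S1, 1.4]) there is an isomorphism
\begin{equation*}\tag{1.4.2}
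\CH^{a_0}(K)|_C\simeq R^m\theta_!\dot\CE_0 ,
\end{equation*}
compatible with the Frobenius structures induced by $\vf_0$.

\section{Orbital varieties}

\para{2.1.}
We keep the notation of 1.4, with $\eta$ an $F$-stable triple, and put
\[
e=(\dim C+\dim C_0)/2 .
\]
By (1.4.1), $\dim Z\le e$. Let $Z^\circ$ be the union of the $e$-dimensional
connected components of the smooth locus of $Z$. Each of these components is
$P$-stable and open in $Z$. For $L=T$ their closures are the orbital varieties of $C$.

Let $h:\mathcal A\to\mathcal B$ be a homomorphism of local systems with Frobenius
structures $\phi_{\mathcal A},\phi_{\mathcal B}$. We put
$h^F=\phi_{\mathcal B}\circ F^*h\circ\phi_{\mathcal A}\iv$, and call $h$
\emph{rational} if $h^F=h$. Unless we say otherwise, the structures are those induced by
$\vf_0$ and the $\psi_{\CE}$.

We shall use the following standard fact.
\par\medskip\noindent
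(2.1.1) \ Let $f:X'\to X$ be a dominant morphism of smooth irreducible varieties
whose non-empty fibres are connected, for example an open immersion. Then $f^*$ is
fully faithful on local systems.
\par\medskip\noindent
Indeed, a connected finite \'etale covering of $X$ remains connected over $X'$, so
the map of fundamental groups is surjective.

\begin{prop}
Let $(C,\CE)$ be a pair, and put
$\mathbf H=\Hom(\pi^*\CE_0|_{Z^\circ},\CE|_{Z^\circ})$.
If $(C,\CE)\notin\eta$, then $\mathbf H=0$. If $(C,\CE)\in\eta$, then
$\dim\mathbf H=\dim V_{\CE}$, and every element of $\mathbf H$ is rational.
In particular, a component of $Z^\circ$ which carries a non-zero homomorphism
$\pi^*\CE_0\to\CE$ is $F$-stable.
\end{prop}

\begin{proof}
Put $d=\dim C+m/2=e+\dim G/P$. We compute
$H=H_c^{2d}(\widetilde Z,\dot\CE_0\otimes\theta^*\CE^\vee)$ in two ways, where
$\CE^\vee$ is the dual of $\CE$.

Since the fibres of $\theta$ have dimension $\le m/2$, we have
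\[
H\simeq H_c^{2\dim C}(C,R^m\theta_!\dot\CE_0\otimes\CE^\vee).
\]
By (1.2.1), (1.4.2) and Poincar\'e duality on $C$, this space is zero if
$(C,\CE)\notin\eta$. Otherwise it is isomorphic to $V_{\CE}$, and Frobenius acts on it as the
scalar $q^{m/2}q^{\dim C}=q^d$.

On the other hand, $\widetilde Z\to G/P$ is $G$-equivariant with fibre $Z$.
Its direct images with compact support are $G$-equivariant, hence constant. Therefore
\[
H\simeq H_c^{2e}(Z,\pi^*\CE_0\otimes\CE^\vee)\otimes H^{2\dim G/P}(G/P,\Ql),
\]
compatibly with Frobenius. In the first factor we may replace $Z$ by $Z^\circ$,
because the complement has dimension $<e$. By Poincar\'e duality on $Z^\circ$, that factor
is then $\mathbf H^\vee(-e)$. Hence $H\simeq\mathbf H^\vee(-d)$. This gives
the dimension of $\mathbf H$ and shows that $h\mapsto h^F$ is the identity on it.
For the last assertion, extend the homomorphism by zero to the other components.
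\end{proof}

\begin{cor}
Let $S\subset Z$ be a smooth irreducible locally closed subvariety and $R\subset P$ a
closed connected subgroup, both $F$-stable. Assume that the map
$f:R\times S\to Z$, $(g,s)\mapsto gsg\iv$, has an image of dimension $e$, and that its
non-empty fibres are connected. Let $h:\pi^*\CE_0|_S\to\CE|_S$ be a non-zero
homomorphism. Then $(C,\CE)\in\eta$ and $h$ is rational. Moreover, the component of
$Z^\circ$ dominated by $f$ carries a non-zero homomorphism $\pi^*\CE_0\to\CE$.
\end{cor}

\begin{proof}
Let $\CV$ be that component. It is $F$-stable. As both local systems are
$P$-equivariant, $h$ extends from $\{1\}\times S$ to a homomorphism
$\tilde h:f^*\pi^*\CE_0\to f^*\CE$ on $R\times S$. By (2.1.1), the restriction of
$\tilde h$ to the dense open set $f\iv(\CV)$ is the pull-back of a non-zero
homomorphism on $\CV$. By Proposition 2.2, $(C,\CE)\in\eta$ and this homomorphism is
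rational. So $\tilde h^F=\tilde h$ on $f\iv(\CV)$, hence on $R\times S$, and in particular on
$\{1\}\times S$.
\end{proof}

\begin{thm}
Let $M=M_J$, let $C'$ be an $F$-stable unipotent class of $M$, and let $(C,\CE)$ be an
$F$-stable pair of $G$ with $C'\subset C$. Then each simple summand $\CE'$ of
$\CE|_{C'}$ belongs to the series of $M$ given by the same triple as the series
of $\CE$, and each homomorphism $\CE'\to\CE|_{C'}$ is rational. Hence
\[
Y_{\CE}(u)=\sum_{\CE'}\dim\Hom(\CE',\CE|_{C'})\,Y^M_{\CE'}(u)\qquad(u\in C'^F),
\]
where $Y^M_{\CE'}$ is defined with respect to $M$.
A strictly split element of $M$ is strictly split in $G$.
\end{thm}

\begin{proof}
Put $Q=P_J$, and let $Q^-$ be the opposite parabolic subgroup. Let $s\in C'$.
The intersection of $Z_G(s)$ with the open set $U_{Q^-}MU_Q$ is the product of the
centralizers of $s$ in the three factors. So $\dim C-\dim C'$ is the sum of the dimensions of
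the orbits of $s$ under conjugation by $U_Q$ and by $U_{Q^-}$. By (1.4.1), neither of these dimensions exceeds half
of the sum. Thus both are equal to $(\dim C-\dim C')/2$. Also $Z_{U_Q}(s)$ is
connected, since a cocharacter of $Z_M^0$ contracts it to 1.

Let $h:\CE'\to\CE|_{C'}$ be non-zero, hence injective. Let $\eta$ be the
triple of $\CE'$, with $L\subset M$ standard, and take $P$ standard. Suppose first that
$\eta$ is $F$-stable. Proposition 2.2 for $M$ gives a smooth irreducible $F$-stable
subvariety $S\subset C'\cap C_0U_{P\cap M}$ of dimension $(\dim C'+\dim C_0)/2$ and a
non-zero rational homomorphism $h':\pi^*\CE_0|_S\to\CE'|_S$. The fibre of
$U_Q\times S\to Z$ through $(g,s)$ is $gZ_{U_Q}(s)\times\{s\}$. By the first paragraph,
the fibres are connected and the image has dimension $e$. Corollary 2.3
shows that $(C,\CE)\in\eta$ and that $h\circ h'$ is rational. Thus
$(h^F-h)\circ h'=0$. Since $h^F-h$ is either zero or injective, $h^F=h$.

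In general, this argument applied to a power of $F$ shows that $(C,\CE)\in\eta$.
Then $\eta$ is $F$-stable by 1.1, and the argument applies to $F$ itself.
It follows that $(\CE,\psi_{\CE})|_{C'}$ is a direct sum of copies of the
$(\CE',\psi_{\CE'})$. This gives the remaining assertions.
\end{proof}

\para{2.5.}
Fix a total order on $I$, and put $u_J=\prod_{j\in J}x_j(1)$, the product being taken in this order.
This is a regular unipotent element of $M_J$. The component group of a regular
unipotent element is abelian. So a cuspidal local system on the regular class
of $L=M_{J_0}$ has rank one. From now on, we normalize its $\vf_0$ to be the identity at
$u_{J_0}$.

\begin{cor}
For any $G$ of split type, any $p$ and any $J\subset I$, the element $u_J$ is strictly split in $G$.
\end{cor}

\begin{proof}
By Theorem 2.4 we may assume that $J=I$. Let $C$ be the regular class and let
$(C,\CE)\in\eta$, with $L=M_{J_0}$ and $P=P_{J_0}$. By Proposition 2.2, $Z^\circ$ is
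not empty, so $e\le\dim C_0+\dim U_P$. This inequality means that $m\ge0$. Hence $C_0$ is regular and
equality holds. So $Z$ is open in $C_0U_P$, and $Z^\circ=Z$. Proposition 2.2 now
gives a rational isomorphism $\pi^*\CE_0\simeq\CE|_Z$. Finally, $u_I\in Z$ and
$\pi(u_I)=u_{J_0}$.
\end{proof}

For $G=SL_n$, and for suitable choices of $B$ and of the order, the $u_J$ are the unipotent Jordan
matrices. In that case the corollary is [S1, Theorem 3.4].

\section{$G$ of type $E_7$: the class $E_7(a_4)$}

\para{3.1.}
In this section $G$ is simply connected of type $E_7$ and $p\neq2$. We number the
Dynkin diagram so that $1,3,4,5,6,7$ is a chain and $2$ is joined to $4$.

Let $\chi$ be the quadratic character of $\Fq^*$, and let $\CK$ be the Kummer local system on
$\mathbf G_m$ whose Frobenius structure has trace function $\chi$. For a nowhere
vanishing regular function $f$ defined over $\Fq$, put $\CK(f)=f^*\CK$, and call its Frobenius
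structure \emph{standard}. If $g$ is another such function, then $\CK(fg^2)\simeq\CK(f)$,
compatibly with the standard structures.

Let $L=M_{\{2,5,7\}}$, let $C_0$ be its regular class, and put
$u_0=x_2(1)x_5(1)x_7(1)$. The character group of $T/Z_L^0$ is generated by
$\alpha_2,\alpha_5,\alpha_7$ and $(\alpha_2+\alpha_5+\alpha_7)/2$. So
$A_L(u_0)=Z_L/Z_L^0$ has order 2. Its non-trivial character gives a cuspidal local system
$\CE_0$. From now on $\eta$ denotes this series, for which $\CW$ has type $F_4$.
The set $C_0\cap U$ is the $T$-orbit $T/Z_L$, and $\CE_0$ is defined there by the covering
$T/Z_L^0$. Hence, with the normalization of 2.5,
\begin{equation*}\tag{3.1.1}
(\CE_0,\vf_0)\simeq\CK(t_1t_2t_3)\quad\text{on}\quad
\{x_2(t_1)x_5(t_2)x_7(t_3)\mid t_1t_2t_3\ne0\}.
\end{equation*}

We quote the following from the tables in [Sp], [LiS]. There is exactly one
unipotent class $C$ of dimension 116. It is denoted by $E_7(a_4)$, or by $D_6(a_1)+A_1$.
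For $u\in C$ we have $|A_G(u)|=4$. Two of the pairs on $C$ belong to $\eta$, and they
correspond to characters of $\CW$ of degrees 2 and 4. (These degrees are used only in 3.9.)

\para{3.2.}
Let $Q=P_{\{2,3,5,6\}}$, with Levi subgroup $M$. Then $\dim M=17$ and
$\dim U_Q=58$. The derived group of $M$ is
$M'=SL(V_1)\times SL(V_2)\times SL(V_3)$, with factors belonging to
$\alpha_2$, to $\alpha_3$ and to $\{\alpha_5,\alpha_6\}$. The \emph{level} of a root is the
sum of its coefficients of $\alpha_1,\alpha_4,\alpha_7$. Let $U_2$ be the product
of the root subgroups of level $\ge2$. Then $N=U_Q/U_2$ is an $M$-module whose
weights are the 17 roots of level one, and over $\Fq$ we have
\[
N\simeq V_2\oplus(V_1\otimes V_2\otimes V_3)\oplus V_3^*
\]
as $M'$-modules. The torus $Z_M^0$ acts on the three summands by independent scalars.

Choose weight bases of $V_1,V_2,V_3$ over $\Fq$, indexed from 0 in increasing order of the weights.
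The basis of $V_3$ is written $e_0,e_1,e_2$. An element of $N$ is then a triple $(a,b,c)$
whose coordinates belong to the following roots:
\[
a_j:\ \alpha_1+j\alpha_3,\qquad
b_{ijk}:\ \alpha_4+i\alpha_2+j\alpha_3+\delta_k,\qquad
c_k:\ \alpha_5+\alpha_6+\alpha_7-\delta_k .
\]
Here $i,j\in\{0,1\}$, $k\in\{0,1,2\}$, and $\delta_0=0$, $\delta_1=\alpha_5$,
$\delta_2=\alpha_5+\alpha_6$. (In this section $a_0$ denotes the coordinate.)
We regard functions on $N$ as functions on $U_Q$.

Let $n\in N_G(T)^F$ represent the reflection in $\alpha_4$. The element $nu_0n\iv$
lies in $U_Q$, and its non-zero coordinates are $b_{001},b_{100},c_2$. After multiplying
all the $c_k$ by one element of $\Fq^*$, we may assume that
\begin{equation*}\tag{3.2.1}
-b_{001}b_{100}c_2=1\quad\text{at } nu_0n\iv .
\end{equation*}

Put $b_{ij}=(b_{ij0},b_{ij1},b_{ij2})\in V_3$, and let
$\times:V_3\times V_3\to V_3^*$ be the usual vector product. For
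$y=(y_0,y_1)\in V_2^*$ put
\[
\kappa(y)=(y_0b_{00}+y_1b_{01})\times(y_0b_{10}+y_1b_{11})
=y_0^2\kappa_0+y_0y_1\kappa_1+y_1^2\kappa_2 .
\]
We define three polynomials on $N$:
\begin{align*}
f_1&=\det(\kappa_0,\kappa_1,\kappa_2),\\
f_2&=\langle c,b_{00}\rangle\langle c,b_{11}\rangle-\langle c,b_{01}\rangle\langle c,b_{10}\rangle,\\
f_3&=\tfrac12\det\bigl(c,\partial\kappa/\partial y_0,\partial\kappa/\partial y_1\bigr)\big|_{y=(a_1,-a_0)}\\
&=a_1^2\det(c,\kappa_0,\kappa_1)-2a_0a_1\det(c,\kappa_0,\kappa_2)+a_0^2\det(c,\kappa_1,\kappa_2).
\end{align*}
By construction they are $M'$-invariant and homogeneous in each of $a,b,c$. So they are
semi-invariant under $M$. Let $b^0$ be the tensor given by $b_{ij}=e_{2-i-j}$.
For $b=b^0$ one finds $\kappa_0=(-1,0,0)$, $\kappa_1=(0,1,0)$, $\kappa_2=(0,0,-1)$, and
\begin{equation*}\tag{3.2.2}
f_1=1,\qquad f_2=c_0c_2-c_1^2,\qquad f_3=-(c_2a_1^2-2c_1a_0a_1+c_0a_0^2).
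\end{equation*}

\begin{thm}
Let $q$ be any odd prime power, $C$ the class $E_7(a_4)$, and $\Omega=C\cap U_Q$.
\begin{enumerate}
\item $\Omega$ is the subset of $U_Q$ defined by $f_1f_2f_3\ne0$. It meets every
$G^F$-class in $C^F$.
\item The non-trivial simple equivariant local systems on $C$ are $\CE_{12},\CE_{13},\CE_{23}$,
where $\CE_{ij}|_\Omega\simeq\CK(f_if_j)$. The first belongs to the principal series.
The other two belong to $\eta$, and correspond to characters of degrees $2$ and $4$
respectively.
\item Write $Y_{ij}=Y_{\CE_{ij}}$. On $\Omega^F$ we have $Y_{\Ql}=1$ and
\[
Y_{12}=\chi(-f_1f_2),\qquad Y_{13}=\chi(f_1f_3),\qquad Y_{23}=\chi(f_2f_3).
\]
\end{enumerate}
\end{thm}

\begin{cor}
On $C^F$ we have $Y_{12}Y_{13}Y_{23}=(-1)^{(q-1)/2}$. Let $u\in U_Q^F$ have coordinates
$a=(0,1)$, $b=b^0$, $c=(1,0,-1)$. Then $u\in C$, and the scalars $\gamma$ for
$\Ql,\CE_{12},\CE_{13},\CE_{23}$ with respect to $u$ are
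\[
1,\quad 1,\quad 1,\quad (-1)^{(q-1)/2}.
\]
If $q\equiv1\pmod4$, then $u$ is strictly split. If $q\equiv3\pmod 4$, then $C^F$ contains no
split element, for any choice of the isomorphisms $\vf_0$.
\end{cor}

\begin{proof}
The group $A_G(u)$ is abelian and its four characters are $F$-stable, so $\tau=1$ for every
$u\in C^F$. Hence $\gamma=Y_{\CE}(u)$. The given element has $(f_1,f_2,f_3)=(1,-1,1)$ by
(3.2.2). This proves all but the last assertion. By 1.2, the function
$Y_{12}Y_{13}/(Y_{\Ql}Y_{23})$ is unchanged when the $\vf_0$ of either series is rescaled.
It is constant with value $\chi(-1)$, while at a split element it would take the value 1.
\end{proof}

\para{3.5.}
We prove Theorem 3.3 in 3.5--3.9. We first evaluate the $f_i$ on three coordinate
subspaces of $N$:
\begin{align*}
N_{12}&:\ b_{000}=b_{001}=b_{010}=b_{100}=c_2=0,\\
N_{13}&:\ b_{000}=b_{001}=b_{010}=b_{100}=a_0=0,\\
N_{23}&:\ b_{000}=b_{001}=b_{010}=a_0=c_2=0.
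\end{align*}
On $N_{12}$ and on $N_{13}$ we have
\[
\kappa_0=(-b_{002}b_{101},0,0),\quad\kappa_1=(*,b_{002}b_{110},0),\quad
\kappa_2=(*,*,-b_{011}b_{110}),
\]
so that $f_1=b_{002}^2b_{101}b_{011}b_{110}^2$. Moreover
$f_2=-c_1^2b_{011}b_{101}$ on $N_{12}$, and
$f_3=-a_1^2b_{002}^2b_{101}b_{110}c_2$ on $N_{13}$.

On $N_{23}$ put $\lambda=c_0b_{100}+c_1b_{101}$. Then
\[
\kappa_0=(-b_{002}b_{101},b_{002}b_{100},0),\quad\kappa_1=(*,*,-b_{011}b_{100}),\quad
c\times\kappa_0=(0,0,b_{002}\lambda).
\]
So $f_3=-a_1^2b_{002}b_{011}b_{100}\lambda$, while $f_2=-c_1b_{011}\lambda$. We have obtained
\begin{alignat*}{2}
-f_1f_2&=(c_1b_{002}b_{101}b_{011}b_{110})^2&&\quad\text{on }N_{12},\tag{3.5.1}\\
f_1f_3&=-b_{011}b_{110}c_2\,(a_1b_{002}^2b_{101}b_{110})^2&&\quad\text{on }N_{13},\tag{3.5.2}\\
f_2f_3&=b_{002}b_{100}c_1\,(a_1b_{011}\lambda)^2&&\quad\text{on }N_{23}.\tag{3.5.3}
\end{alignat*}
The product $f_1f_2f_3$ does not vanish identically on any $N_{ij}$. In fact, by (3.5.1),
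$f_1f_2$ is non-zero on $N_{12}\cap N_{13}$, which lies in all three subspaces. The
polynomial $f_3$ is non-zero on $N_{13}$ and $N_{23}$ by the above, and on $N_{12}$ by (3.2.2).

\begin{lem}
$\Omega$ is a single $Q$-orbit, and it is the subset of $U_Q$ defined by $f_1f_2f_3\neq0$.
\end{lem}

\begin{proof}
We first show that $N^\circ=\{x\in N\mid f_1f_2f_3(x)\ne0\}$ is one $M$-orbit. The image of $M$
in $GL(N)$ contains the images of all the $GL(V_i)$ and the scalars on each summand.
View $b$ as a linear map $V_1^*\otimes V_2^*\to V_3$. If it is not surjective, the $\kappa_i$
are proportional. If its kernel contains a tensor $v\otimes y\neq0$, then $\kappa(y)=0$. In both cases
$f_1=0$. So $f_1\ne0$ implies that $b$ is surjective, with kernel spanned by a tensor of
rank two. All such maps are equivalent, and we may assume that $b=b^0$.

The map $b^0$ is the multiplication of linear forms in two variables, so it is
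fixed by a copy of $GL_2$. With respect to this group, $c$ is a symmetric bilinear form on $V_2^*$.
By (3.2.2), $f_2f_3\ne0$ means that this form is non-degenerate and that the vector
$(a_1,-a_0)$ is not isotropic. Since $p\neq2$, such data form one orbit under $GL_2$ and the scalars.
Thus $N^\circ$ is an orbit. Its stabilizers are finite, because $\dim M=\dim N$.

By Richardson's theorem (see [LSp]), the class which meets $U_Q$ densely has dimension
$2\dim U_Q=116$, and it meets $U_Q$ in one $Q$-orbit. So this class is $C$, and $\Omega$ is the dense
$Q$-orbit in $U_Q$. Its image in $N$ must be $N^\circ$. Let $u\in\Omega$. Then $Z_Q(u)$ has
dimension 17 and has finite image in $M$. Hence the $U_Q$-conjugacy class of $u$
has dimension $58-17=\dim U_2$. This class lies in $uU_2$, and it is closed, being an
orbit of a unipotent group on an affine variety. So it equals $uU_2$, and $\Omega$ is the full
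inverse image of $N^\circ$.
\end{proof}

\para{3.7.}
The roots of $b_{011},b_{110},c_2$ form a $W$-conjugate of $\{\alpha_2,\alpha_5,\alpha_7\}$,
where $W$ is the Weyl group of $G$, and so do the roots of $b_{002},b_{100},c_1$ (see 3.8).
In each case the sum of the three roots is therefore divisible by 2 in the character group of $T$.
By (3.5.1)--(3.5.3), the same holds for the weight of each $f_if_j$. Half of this weight is orthogonal to the
coroots of $M$, so it is a character of $M$. Thus $f_if_j$ transforms under $Q$ by the square
of a character, and $\CK(f_if_j)$ is a $Q$-equivariant local system on $\Omega$.

By (3.2.2), none of the $f_if_j$ is a square. So these three local systems and the constant one
are pairwise non-isomorphic, and $|A_Q(u)|\ge4$ for $u\in\Omega$. Since
$\dim Z_Q(u)=\dim Z_G(u)$, the group $A_Q(u)$ is a subgroup of $A_G(u)$, which has order 4. Hence
\begin{equation*}\tag{3.7.1}
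Z_G(u)\subset Q\qquad(u\in\Omega).
\end{equation*}
It follows that each $\CK(f_if_j)$ extends uniquely to a $G$-equivariant local system $\CE_{ij}$ on
$C$, and that there are no other non-trivial simple ones.

It also follows that each $u\in C$ lies in the unipotent radical of exactly one conjugate $Q_u$ of $Q$.
If $u\in C^F$, then $Q_u$ is $F$-stable, hence $G^F$-conjugate to $Q$. This completes the proof of (i).

\para{3.8.}
We next transport $(\CE_0,\vf_0)$ to two conjugates of $L$. By (3.1.1) and (3.2.1),
on the product of the root subgroups of $b_{001},b_{100},c_2$ in $nLn\iv$, it becomes
$\CK(-b_{001}b_{100}c_2)$.

Let $n'\in SL(V_2)$ send the first basis vector to the second, and the second to minus the first.
It moves the coordinates $(b_{001},b_{100},c_2)$ to $(b_{011},b_{110},c_2)$ without changing
their values. Let $n''\in SL(V_3)$ be given by
$e_0\mapsto e_0$, $e_1\mapsto e_2$, $e_2\mapsto-e_1$. It sends $e_2^*$ to $-e_1^*$. So it moves
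$(b_{001},b_{100},c_2)$ to $(b_{002},b_{100},c_1)$ and changes the sign of the last value only.
Let $L_{13}$ and $L_{23}$ be the conjugates of $L$ by $n'n$ and $n''n$. On the regular elements in the
products of the relevant three root subgroups, we have
\begin{equation*}\tag{3.8.1}
(\CE_0,\vf_0)\simeq
\begin{cases}
\CK(-b_{011}b_{110}c_2)&\text{for }L_{13},\\
\CK(b_{002}b_{100}c_1)&\text{for }L_{23}.
\end{cases}
\end{equation*}
Put $L_{12}=T$, with the triple of the principal series.

We specify a rational cocharacter of $T$ by its values on $\alpha_1,\dots,\alpha_7$.
Let $\mu_{12}$ be a regular one close to $(1,2,2,-3,2,2,-1)$, and let
\begin{alignat*}{2}
\mu_{13}&=(-s,z,w,-w-z,z,w+t,0),&\qquad&0<s<w<z,\quad t>0,\\
\mu_{23}&=(-s,z,w,-z,z-t,t,-t),&&0<s<w<z,\quad 0<t<w .
\end{alignat*}
The last two run through open subsets of the spaces of rational cocharacters of the centres of
$L_{13}$ and $L_{23}$. We choose the parameters generically, so that $\mu_{ij}$ has
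centralizer $L_{ij}$. On the root of $b_{ijk}$ the three cocharacters take the values
\[
2(i+j+k)-3\ \text{(approximately)},\quad iz+jw+(-w-z,-w,t)_k,\quad iz+jw+(-z,-t,0)_k,
\]
where the subscript $k$ picks out one of the three entries. The values on the roots of $a_j$ and $c_k$ are
read off directly. One sees that the roots of level one on which
$\mu_{ij}$ is negative are exactly those whose coordinates vanish on $N_{ij}$.

Fix $ij$. Let $P$ be the parabolic subgroup with Levi subgroup $L_{ij}$ whose roots are
those on which $\mu_{ij}\ge0$. Then $P\cap M=B\cap M$, which has dimension 12, and the
image of $P\cap U_Q$ in $N$ is $N_{ij}$. By 3.5 and Lemma 3.6, $S=P\cap\Omega$ is a
non-empty open subset of $P\cap U_Q$. For $ij=13$ or $23$, the projection of $P\cap U_Q$ to $L_{ij}$
is given by the three coordinates in (3.8.1). By (3.5.2) and (3.5.3) these do not vanish
on $S$. Thus $S\subset Z=C\cap C_0U_P$ in all three cases.

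By (3.7.1), an element of $G$ which conjugates one point of $\Omega$ to another lies in $Q$.
So the non-empty fibres of the map $P\times S\to Z$ are isomorphic to the connected group $P\cap Q$.
Its image has dimension
\[
\dim P+\dim(P\cap U_Q)-\dim(P\cap Q)=\dim P-12 .
\]
This equals $70-12=116/2$ for $ij=12$, and $73-12=(116+6)/2$ otherwise. In each case it is $e$,
and Corollary 2.3 applies with $R=P$.

Put $g_{12}=-f_1f_2$, $g_{13}=f_1f_3$, $g_{23}=f_2f_3$. The identities (3.5.1)--(3.5.3) and
(3.8.1) give an isomorphism
\[
h:\pi^*\CE_0|_S\longrightarrow\CK(g_{ij})|_S=\CE_{ij}|_S ,
\]
which is rational for $\vf_0$ and the standard structure of $\CK(g_{ij})$.
By Corollary 2.3, $\CE_{ij}$ lies in the series stated in (ii), and $h$ is also rational for
$\vf_0$ and $\psi_{\CE_{ij}}$. Two Frobenius structures on a local system of rank one on $\Omega$
differ by a scalar. Therefore $\psi_{\CE_{ij}}|_\Omega$ is the standard structure, and
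$Y_{ij}=\chi(g_{ij})$ on $\Omega^F$. The same argument for the identity map of the constant sheaf,
in the case $ij=12$, gives $Y_{\Ql}=1$. This proves (iii).

\para{3.9.}
It remains to identify the degrees. By 3.1 it is enough to show that $\dim V_{\CE_{23}}\ge3$.
On the roots
\[
\alpha_1+\alpha_3+\alpha_4+\alpha_5,\qquad
\alpha_1+\alpha_2+2\alpha_3+3\alpha_4+2\alpha_5+\alpha_6+\alpha_7,
\]
the cocharacter $\mu_{23}$ takes the values $(w-t)-s$ and $2(w-t)-s$. The signs
$(+,+)$, $(-,+)$ and $(-,-)$ all occur for admissible parameters. So 3.8 yields three
distinct parabolic subgroups $P^{(1)},P^{(2)},P^{(3)}$ with Levi subgroup $L_{23}$.
No two of them are conjugate under $Q$. Otherwise, as both contain $T$, they would be conjugate under an element of $N_M(T)$.
This element would normalize $B\cap M$, and so would lie in $T$.

Conjugate each $P^{(\nu)}$ to $P=P^{(1)}$ by an element of $N_G(L_{23})$, which is possible by 1.1. The
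$e$-dimensional sets constructed in 3.8 then become subsets of the same variety $Z$. For $u$ in
the $\nu$-th subset, the couple $(P,Q_u)$ is $G$-conjugate to $(P^{(\nu)},Q)$. So the three subsets are
disjoint. By Corollary 2.3 they give three different components of $Z^\circ$, each carrying a
non-zero homomorphism $\pi^*\CE_0\to\CE_{23}$. Proposition 2.2 gives $\dim V_{\CE_{23}}\ge3$.
The proof of Theorem 3.3 is complete.

\par\medskip\noindent{\bf Remark 3.10.}\addtocounter{thm}{1}
The sign has an elementary meaning. Take $b=b^0$, and regard $c$ as a symmetric bilinear form
on $\Fq^2$. Let $y=(a_1,-a_0)$, and let $y'\ne0$ be orthogonal to $y$. By (3.2.2),
$Y_{13}=\chi(-c(y,y))$ and $Y_{23}=\chi(-c(y',y'))$, while $Y_{12}=1$ exactly when the form is
hyperbolic. But in a hyperbolic plane $c(y',y')$ and $-c(y,y)$ agree modulo squares.

\section{$G$ of type $E_7$: the other classes}

\para{4.1.}
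Let $G$ be simply connected of type $E_7$, and let $p$ be arbitrary. We now show that
Corollary 3.4 describes the only failure of the conjecture for $G$. Since [LS] leaves only one class open, the other
classes are covered there. We include a short proof based on Section 2, so that the result
for $E_7$ can be checked independently of [LS]. We use the following facts from [Sp], [LiS].

Besides the principal series, the series with $L\ne G$ are these: $\eta$, if $p\neq2$; one series
with $L$ of type $D_4$ and $|A_L(v)|=2$ for $v\in C_0$, if $p=2$; two series with $L$ of type $E_6$, if $p=3$.
In all of them $C_0$ is regular. The last two series are supported on classes which contain some $u_J$.
The cuspidal pairs of $G$ lie on the regular class, except for one of rank one on $E_7(a_5)$ when $p\ne2$.

Suppose that a class contains no $u_J$, has $|A_G(u)|>2$, and carries a pair outside the principal
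series. Then $p\ne2$, and the class is one of
\[
D_4(a_1)+A_1,\qquad E_7(a_3),\qquad E_7(a_4),\qquad E_7(a_5).
\]
For these classes $A_G(u)=\bar A\times Z_G$, with $\bar A=S_2,S_2,S_2,S_3$ respectively. The local systems on them on
which $Z_G$ acts trivially belong to the principal series. The others belong to $\eta$, except for the cuspidal one.

\begin{thm}
Let $C$ be a unipotent class of $G$. Assume that $C$ is not $E_7(a_4)$, or that
$q\not\equiv3\pmod4$. Normalize the $\vf_0$ as in {\rm 2.5}, and choose $\vf_0$ suitably for the cuspidal pair on
$E_7(a_5)$. Then $C^F$ contains a strictly split element.
\end{thm}

We need a criterion for the $\psi_{\CE}$ to be multiplicative. Corollary 3.4 shows that they are not always so.

\begin{lem}
Let $p\ne2$, let $P=P_{\{2,5,7\}}$, and let $\CV$ be a component of $Z^\circ$ for the series $\eta$. Let $(C,\CE)$ and
$(C,\CT)$ be pairs such that $\CE|_{\CV}\simeq\pi^*\CE_0|_{\CV}$ and $\CT|_{\CV}$ has a non-zero
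section. Then $\psi_{\CE\otimes\CT}=\psi_{\CE}\otimes\psi_{\CT}$.
\end{lem}

\begin{proof}
Let $h$ be the isomorphism and $t$ the section. By Proposition 2.2, $\CV$ is $F$-stable and
$h$ is rational. The map $\pi:\CV\to C_0$ is $L$-equivariant, and $\dim(C_0\cap U)=\dim C_0/2$.
Hence $\CV\cap U$ has dimension $e-\dim C_0/2=\dim C/2$. So it contains a non-empty $F$-stable
open subset of the variety $Z^\circ$ attached to the principal series and to $B$. By (2.1.1) and Proposition 2.2,
$t^F=t$ on this subset. Since $\CV$ is connected, $t$ is rational.

Thus $h\otimes t:\pi^*\CE_0\to\CE\otimes\CT$ is rational for $\psi_{\CE}\otimes\psi_{\CT}$.
The local system $\CE\otimes\CT$ is simple, because $\CE$ has rank one. By Proposition 2.2,
$h\otimes t$ is also rational for $\psi_{\CE\otimes\CT}$. The two structures differ by a scalar, so they are equal.
\end{proof}

\para{4.4.}
We begin the proof of Theorem 4.2. The classes which contain some $u_J$ are settled by
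Corollary 2.6, and we exclude them from now on. We use two facts.
\par\medskip\noindent
(4.4.1) \ Each class contains an element $u\in G^F$ such that $\psi_{\CE,u}=1$ for all $\CE$ in the principal series.
\par\medskip\noindent
This is the known result on ordinary Green functions of type $E_7$; see [BS] for $p\geq5$ and [G] for $p=2,3$.
\par\medskip\noindent
(4.4.2) \ If $(C,\CE)$ is not cuspidal and $\CE^{\otimes2}\simeq\Ql$, then $Y_{\CE}$ takes only the values $\pm1$ on $C^F$.
\par\medskip\noindent
Indeed, for the series which can occur, $(\CE_0,\vf_0)^{\otimes2}$ is the constant sheaf with its canonical structure.
By Proposition 2.2, $(\CE,\psi_{\CE})$ is isomorphic to $\pi^*(\CE_0,\vf_0)$ on a component of $Z^\circ$.
So $\psi_{\CE}^{\otimes2}$ is the canonical structure as well.

By (4.4.1), the theorem holds for the classes which carry only pairs of the principal series. If
$|A_G(u)|=2$ and $\CE$ is the non-trivial local system, then $Y_{\CE}$ takes opposite values on the
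two $G^F$-classes in $C^F$. Since $Y_{\Ql}=1$, one of the two is strictly split by (4.4.2).

There remain the four classes listed in 4.1, with $p\neq2$. The class $E_7(a_4)$ was treated in
Corollary 3.4. The class $D_4(a_1)+A_1$ contains an element $u$ of $M=M_{\{2,3,4,5,7\}}$ which is
subregular in the factor $D_4$ and regular in the factor $A_1$. The centralizer of $u$ in the adjoint group
of $M$ is connected, and $Z_M=Z_GZ_M^0$. So $|A_M(u)|\le2$. The argument just given yields a
strictly split element of $M$, and Theorem 2.4 applies.

In the last two cases we shall find a local system $\CE$ of rank one in $\eta$ such that every other
local system on $C$ in $\eta$ has the form $\CE\otimes\CT$, with $\CT$ in the principal series and
\begin{equation*}\tag{4.4.3}
\psi_{\CE\otimes\CT}=\psi_{\CE}\otimes\psi_{\CT}.
\end{equation*}
This is enough. Take $u$ as in (4.4.1). Twisting $u$ by the non-trivial element of $Z_G$ preserves
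(4.4.1) and changes the sign of $Y_{\CE}(u)$. So by (4.4.2) we may assume that $Y_{\CE}(u)=1$.
Then $\psi_{\CE\otimes\CT,u}=1$ by (4.4.3). For the cuspidal pair on $E_7(a_5)$ we choose
$\vf_0$ to be the identity at $u$.

\para{4.5.}
We consider $E_7(a_3)$. In this paragraph let $Q=P_{\{1,2,3,5,7\}}$. Its Levi subgroup
$M$ has type $A_2+3A_1$. The set $C_0$ is a conjugacy class of $M$, and $\CE_0$ is $M$-equivariant,
since $\alpha_2+\alpha_5+\alpha_7$ is orthogonal to $\alpha_1$ and $\alpha_3$.
Let $C$ be the class induced from $C_0$. By [LSp], $\dim C=6+2\cdot57=120$, the set
$\Omega=C\cap C_0U_Q$ is a $Q$-orbit dense in $C_0U_Q$, and $A_Q(u)\subset A_G(u)$ for $u\in\Omega$.
Since $\dim\Omega=63=e$, the set $\Omega$ contains a dense open subset of a component $\CV$ of $Z^\circ$.

The local system $\pi^*\CE_0|_\Omega$ is $Q$-equivariant. So it is a summand of $\CE|_\Omega$ for some pair
$(C,\CE)$, and this pair belongs to $\eta$ by Proposition 2.2. By [Sp], $E_7(a_3)$ is the only class of
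dimension 120 which carries a pair of $\eta$. So $C=E_7(a_3)$, and $\CE$ has rank one.

Let $\CT$ be the non-trivial local system on $C$ in the principal series. By [Sp], it corresponds to
the representation $\phi_{21,6}$ of $W$, the exterior square of the reflection representation.
The restriction of $\phi_{21,6}$ to the Weyl group of $M$ contains the character which is the sign on the factor $A_2$ and is trivial
on the factors $A_1$. This character corresponds to $(C_0,\Ql)$ for $M$. The restriction theorem
[L1, 8.3] therefore says that $\Ql$ occurs in the top direct image with compact support of $\CT$ under
$\Omega\to C_0$. Hence $H_c^{2\dim\Omega}(\Omega,\CT)\neq0$, which means that $\CT|_\Omega$ is constant.
Now (2.1.1) and Lemma 4.3 give (4.4.3).

\para{4.6.}
Finally let $C=E_7(a_5)$. Let $\CS$ and $\CT$ be the local systems given by the sign character
and by the two-dimensional representation of $S_3$, with $Z_G$ acting trivially. Let $\CE$ be the local system of rank one in $\eta$.
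Then $\CE\otimes\CT$ is the other member of $\eta$ on $C$, and $\CE\otimes\CS$ is cuspidal.

By Proposition 2.2, there is a component $\CV$ of $Z^\circ$ on which $\pi^*\CE_0$ embeds in
$\CE\otimes\CT$. So $\CN=(\pi^*\CE_0\otimes\CE^\vee)|_{\CV}$ embeds in $\CT|_{\CV}$.
Since $\CN^{\otimes2}$ is constant, the monodromy group of $\CT|_{\CV}$ contains no element of order 3.
Hence $\CT|_{\CV}\simeq\Ql\oplus\CS|_{\CV}$. If $\CN\simeq\CS|_{\CV}$, then Proposition 2.2 would place the
cuspidal local system $\CE\otimes\CS$ in $\eta$, which is impossible. So $\CN$ is constant, and Lemma 4.3 gives (4.4.3).
This proves Theorem 4.2.

\para{4.7.}
We now allow $F$ to be any Frobenius map, of split type or not. By [S1, 1.5], the determination of the scalars is reduced to
the case where $G$ is almost simple and simply connected. For such groups, of any type other than $E_7$,
the main result of [LS] states that every $F$-stable unipotent class contains a split element, for a suitable choice of the $\vf_0$.
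Here ``split'' is understood as in [LS, 1.7], which prescribes the value of $\gamma$ in every case. Combining that result
with Corollary 3.4 and Theorem 4.2, we obtain the following.

\begin{thm}
Let $G$ be almost simple and simply connected over $\Fq$, with $p$ and $q$ arbitrary, and let $C$ be an $F$-stable
unipotent class. For a suitable choice of the $\vf_0$, the set $C^F$ contains a split element, unless $G$ has type $E_7$,
$C=E_7(a_4)$ and $q\equiv3\pmod4$. In that case there is no split element for any choice of the $\vf_0$, and the scalars
are those of Corollary {\rm 3.4}. Consequently, the scalars in Lusztig's algorithm are determined for
every connected reductive group over a finite field.
\end{thm}

\end{document}
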